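\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\lin}{\mathrm{lin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A sharp converse extrapolation theorem]{A sharp converse to Yano's extrapolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every rearrangement-invariant space $Y$ we find the best $L^p$ bound that an estimate $Y\to L^1$ forces on a translation-invariant sublinear operator, with the exact constant as $p\to1$. For linear operators we show that Yano's theorem has a converse precisely when the growth rate is tempered. The extremal examples also give Fourier multipliers of weak but not strong type $(p,p)$ for each $2<p<\infty$.
\end{abstract}

\maketitle

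\section{Introduction}

Let $X$ be a probability space, and let $G$ be a group of measure-preserving transformations of $X$ which fixes no element of $L^2(X)$ other than the constants. Every compact homogeneous space is an example. An operator is \emph{invariant} if it commutes with $G$. Scalars are complex, and operators and their norms are defined on simple functions.

Yano \cite{yano} showed that a sublinear operator with $\|T\|_{p\to p}=O((p-1)^{-r})$ as $p\to1$ maps $L\log^rL$ to $L^1$. Tao \cite{tao} proved the converse, with an unspecified constant, for invariant linear operators on compact symmetric spaces which are bounded on some $L^{p_0}$, $p_0>1$. Astashkin and Milman \cite[Problem 27]{am} ask under what other conditions such a converse holds.

Let $Y$ be any rearrangement-invariant Banach function space on $(0,1)$, with the Fatou property as in \cite{bs}. For a function $f$ on $X$ put $\|f\|_Y=\|f^*\|_Y$, where $f^*$ is the non-increasing rearrangement of $|f|$. The best possible converse theorem for $Y$ is described by
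$$\Lambda_Y(p)=\sup\{\|T\|_{p\to p}: T \text{ invariant and sublinear},\ \|Tf\|_1\le\|f\|_Y \text{ for all } f\}.$$
Our main result computes this quantity.

\begin{theorem}\label{main}
For every $Y$ and every $1<p<2$,
$$\Lambda_Y(p)\le C_p\,(p-1)\|t^{-1/p}\|_Y .$$
If $X=G$ is an infinite compact group acting by right translations, then also
$$\Lambda_Y(p)\ge c_p\,(p-1)\|t^{-1/p}\|_Y .$$
The constants depend only on $p$, satisfy $c_p\gtrsim1$ and $C_p\lesssim(2-p)^{-1/2}$, and both tend to $1$ as $p\to1$.
\end{theorem}

For linear operators we obtain a formula which is uniform up to $p=2$, at every endpoint $1\le q<2$. Let $\Lambda^{\lin}_{Y,q}(p)$ be the supremum of $\|T\|_{p\to p}$ over invariant linear $T$ with $\|Tf\|_q\le\|f\|_Y$ for all $f$.

\begin{theorem}\label{linear}
Let $1\le q<2$, and let $Y$ be an interpolation space between $L^q$ and $L^2$, with interpolation constant $D$. Then
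\begin{equation}\label{formula}
\Lambda^{\lin}_{Y,q}(p)\lesssim\|1\|_Y+(p-q)^{1/q}(2-p)^{1/2}\|t^{-1/p}\|_Y,\qquad q<p<2.
\end{equation}
On an infinite compact group the two sides are comparable, and for $q=1$
\begin{equation}\label{asymp}
\Lambda^{\lin}_{Y,1}(p)=(1+o(1))(p-1)\|t^{-1/p}\|_Y\qquad\text{as } p\to1 .
\end{equation}
The implied constants and the rate of convergence depend only on $q$ and $D$.
\end{theorem}

The space $L\log^rL=\sum_{1<p\le2}(p-1)^{-r}L^p$ is an interpolation space between $L^1$ and $L^2$; see \cite{jm}. Give it the norm $\int_0^1f^*(t)\log^r(e/t)\,dt$. Then $t^{-1/p}$ has norm $\int_0^\infty e^{-u/p'}(1+u)^r\,du$, and we obtain the sharp form of Tao's theorem.

\begin{corollary}
Let $r>0$, and let $T$ be invariant and sublinear with $\|Tf\|_1\le\|f\|_{L\log^rL}$. Then
$$\|T\|_{p\to p}\le(\Gamma(r+1)+o(1))(p-1)^{-r}\qquad\text{as } p\to1,$$
uniformly in $T$. On an infinite compact group this fails with any smaller constant, even for linear $T$. If $T$ is linear, then $\|T\|_{p\to p}\lesssim(p-1)^{-r}$ for all $1<p\le2$.
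\end{corollary}

The lower bounds in Theorem \ref{linear} need some hypothesis on $Y$. On the circle, take $\|f\|_Y=N\int_0^{1/N}f^*$, so that $(p-1)\|t^{-1/p}\|_Y=pN^{1/p}$. An invariant linear contraction from $Y$ to $L^1$ has norm at most $N$ on $L^1$. Testing on characters shows that it has norm at most $1$ on $L^2$, and hence at most $N^{2/p-1}$ on $L^p$. For arbitrary $Y$, therefore, we determine only the sublinear constant.

We turn to general growth rates. Write
$$\theta=\theta(p)=\frac1q-\frac1p,\qquad \sigma=\frac1q-\frac12 .$$
In the form given by Jawerth and Milman \cite{jm}, Yano's theorem says that the bounds $\|T\|_{p\to p}=O(\phi(\theta))$ make $T$ bounded from $\sum_p\phi(\theta)L^p$ to $L^q$. This conclusion is equivalent to $\|T\|_{p\to q}=O(\phi(\theta))$. In view of the Riesz--Thorin theorem it is natural to take $\phi$ log-convex.

\begin{theorem}\label{tempered}
Let $1\le q<2$, and let $\phi:(0,\sigma]\to(0,\infty)$ be non-increasing and log-convex. On any infinite compact group the following are equivalent.
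\begin{itemize}
\item[(i)] Every invariant linear $T$ with $\|T\|_{p\to q}=O(\phi(\theta))$ for $q<p\le2$ satisfies $\|T\|_{p\to p}=O(\phi(\theta))$ for $q<p\le 2$.
\item[(ii)] $\phi$ is tempered, that is, $\phi(\theta/2)=O(\phi(\theta))$.
\end{itemize}
The implication from {\rm(ii)} to {\rm(i)} holds for all $X$ and $G$.
\end{theorem}

In particular the converse fails whenever $\phi$ grows faster than every power of $1/\theta$.

Tao also observed that his hypothesis need only be tested on characteristic functions. For $q>1$ this is false already when $\phi=1$.

\begin{theorem}\label{weak}
Let $1<q<2$, and let $G$ be a locally compact group containing an infinite abelian subgroup. There is a linear operator $T$, bounded on $L^2(G)$ and commuting with right translations, which satisfies $\|Tf\|_q\lesssim|E|^{1/q}$ whenever $|f|\le\chi_E$ but is unbounded on $L^q$. Its adjoint is of weak type $(q',q')$ and not of strong type $(q',q')$.
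\end{theorem}

Convolution operators of weak but not strong type $(p,p)$ were constructed for $1<p<2$ by Zafran \cite{zafran} and by Cowling and Fournier \cite{cf}. The range $p>2$ was left open in \cite{cf}, and we know of no earlier example there.

As in \cite{tao}, the upper bounds come from applying $T$ to a randomly signed sum of translates of a single function. This device goes back to Stein \cite{stein}, and to Sawyer \cite{sawyer} for ergodic families. Their weak type theorems already yield $L^p$ boundedness without an a priori hypothesis; see also Doss \cite{doss}. We give the $j$th translate a weight of order $j^{-1/p}$, in imitation of the $p$-stable variables of factorization theory \cite{maurey}. All level sets are then treated at once, and no constant is lost. The lower bounds use Rudin--Shapiro measures, as in \cite{cf}. The additional observation is that the $L^p$ operator norms of such measures essentially add when their supports are independent.

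\section{The main lemma}

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $q$, $D$, $r$ and $\phi$ but not on $p$. The facts (A)--(E) on rearrangements and interpolation used below are collected in the appendix. For $1\le q<p<2$ put
$$\delta=1-\frac qp=q\theta,\qquad h(t)=\delta^{1/q}t^{-1/p}.$$
Thus $0<\delta<1/2$ and $\int_0^th^q=t^\delta$.

\begin{lemma}\label{key}
Let $T$ be invariant and sublinear. Suppose that $\|TF\|_q\le1$ for every simple $F$ such that
\begin{equation}\label{ball}
\int_E|F|^q\le|E|^\delta\quad\text{for all measurable } E\subset X .
\end{equation}
Then $\|T\|_{p\to p}\le B_{p,q}$, where $B_{p,q}\lesssim(2-p)^{-1/2}$ and $B_{p,q}\to1$ as $p\to q$. If $T$ is linear, then also
\begin{equation}\label{key-lin}
\|T\|_{p\to p}\lesssim\delta^{-1/q}\bigl((2-p)^{1/2}+\|T\|_{2\to q}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality \eqref{ball} holds when $\|F\|_p\le1$, so $\|T\|_{p\to q}\le1$. Fix simple functions $f$, $w$ with $\|f\|_p=1$ and $0\le w\le|Tf|$. We must bound $\|w\|_p$.

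Define weights $a_j>0$ by $a_j^q=j^\delta-(j-1)^\delta=\int_{j-1}^j\delta u^{-q/p}\,du$. Then
\begin{equation}\label{weights}
a_1=1,\qquad a_{j+1}\le\delta^{1/q}j^{-1/p}\le a_j\quad(j\ge1).
\end{equation}
Let $n$ be large. For $\Omega_1,\dots,\Omega_n\in G$ and signs $\epsilon_1,\dots,\epsilon_n$ write
$$F=\sum_{j\le n}\epsilon_ja_j\,f\circ\Omega_j=F_1+F_2,$$
where $F_1(x)$ is the first summand whose modulus at $x$ is largest.

We claim that $F_1$ satisfies \eqref{ball}. On $X\times(0,n]$ consider
$$\Psi(x,u)=\delta u^{-q/p}|f(\Omega_{\lceil u\rceil}x)|^q .$$
Since the $\Omega_j$ preserve measure, $\{\Psi>\lambda\}$ has measure at most $\int_X(\delta|f|^q/\lambda)^{p/q}=(\delta/\lambda)^{p/q}$. Hence $\Psi^*(t)\le\delta t^{-q/p}$. Given $E$, let $E_j$ be the part of $E$ on which $F_1$ is chosen to be the $j$th summand. Then $\int_E|F_1|^q$ is the integral of $\Psi$ over $\bigcup_jE_j\times(j-1,j]$. This set has measure $|E|$, so the claim follows. Consequently
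\begin{equation}\label{split}
\|TF\|_q\le1+\|TF_2\|_q .
\end{equation}

Now take the signs independent and uniform. If $F'$ is obtained from $F$ by reversing every sign but the $j$th, then $2a_j\,w\circ\Omega_j\le|TF|+|TF'|$. Therefore
$$\E_\epsilon|TF|^q\ge\max_j(a_j\,w\circ\Omega_j)^q .$$
For linear $T$, Khinchin's inequality gives $\E_\epsilon|TF|\gtrsim(\sum_j(a_j\,w\circ\Omega_j)^2)^{1/2}$. For $p<s\le2$, comparison with the second moment gives
$$\E_\epsilon|F_2|^s\le\sum_j|a_j\,f\circ\Omega_j|^s-\max_j|a_j\,f\circ\Omega_j|^s .$$

Next we randomize the $\Omega_j$. Let $X_1,\dots,X_m$ be the level sets of the pair $(f,w)$, and consider the closed convex hull of the orbit of $(\chi_{X_1},\dots,\chi_{X_m})$ in $L^2(X;\mathbf C^m)$. Its element of least norm is fixed by $G$, so it is the constant $(|X_1|,\dots,|X_m|)$. There is thus a sequence of finitely supported probability measures $\nu$ on $G$ along which $\nu\{\Omega:\Omega x\in X_i\}\to|X_i|$ in $L^2(dx)$ for each $i$. Choose $\Omega_1,\dots,\Omega_n$ with law $\nu$, and $x\in X$, all independently. Along our sequence, the joint law of the pairs $(|f(\Omega_jx)|,w(\Omega_jx))$ converges to that of $n$ independent copies $(\xi_j,\eta_j)$ of $(|f|,w)$.

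These variables take finitely many values, so we may average \eqref{split} and pass to the limit. Put
$$\rho_s=\E\Bigl(\sum_j(a_j\xi_j)^s-\max_j(a_j\xi_j)^s\Bigr).$$
Using $\|TF_2\|_q\le\|F_2\|_s$, we obtain
\begin{equation}\label{max}
\bigl(\E\max_j(a_j\eta_j)^q\bigr)^{1/q}\le1+\rho_s^{1/s},\qquad p<s\le2 .
\end{equation}
For linear $T$ we obtain in the same way
\begin{equation}\label{square}
\E\Bigl(\sum_j(a_j\eta_j)^2\Bigr)^{1/2}\lesssim1+\|T\|_{2\to q}\,\rho_2^{1/2}.
\end{equation}

To estimate $\rho_s$, let $Z(\lambda)$ be the number of $j$ with $a_j\xi_j>\lambda$. By \eqref{weights},
$$\P(a_1\xi_1>\lambda)\le\lambda^{-p},\qquad\sum_{j\ge2}\P(a_j\xi_j>\lambda)\le\sum_{i\ge1}\P(\delta\xi_1^p\lambda^{-p}>i)\le\delta\lambda^{-p}.$$
The quantity $(Z(\lambda)-1)_+$ counts those $j\ge2$ for which $a_j\xi_j>\lambda$ and $a_i\xi_i>\lambda$ for some $i<j$. By independence its mean is at most $\delta\lambda^{-p}\min(1,2\lambda^{-p})$. Hence
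$$\rho_s=\int_0^\infty s\lambda^{s-1}\,\E(Z(\lambda)-1)_+\,d\lambda\le s\delta\Bigl(\frac1{s-p}+\frac2{2p-s}\Bigr).$$
Since $\delta\le p-1$, this gives $\rho_2\le2/(2-p)$. For $s=(q+2)/2$ it gives $\rho_s=O(\delta)$ as $p\to q$.

It remains to bound the left sides of \eqref{max} and \eqref{square} from below. They are homogeneous in $w$, so in doing this we may suppose that $\|w\|_p=1$. Let $\mathcal E_j$ be the event $j-1\le\delta\eta_j^p$. Then $\sum_{j\ge2}\P(\mathcal E_j)\le\delta$. We bound the maximum below by the term with the last index $j$ for which $\mathcal E_j$ occurs. For $n$ large this yields
\begin{align*}
\E\max_j(a_j\eta_j)^q&\ge(1-\delta)\sum_ja_j^q\,\E(\eta_j^q\chi_{\mathcal E_j})\\
&=(1-\delta)\int_Xw^q(1+\lfloor\delta w^p\rfloor)^\delta\ge(1-\delta)\delta^\delta,
\end{align*}
because $q+p\delta=p$. The right side exceeds $1/3$ and tends to $1$ as $\delta\to0$. With \eqref{max} and the bounds on $\rho_s$, this proves the first assertion.

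For the second, let $V=\sum_{j\le n}\min(j^{-2/p}\eta_j^2,1)$. Then
$$\lim_{n\to\infty}\E V\ge\int_X\int_0^\infty\min(u^{-2/p}w^2,1)\,du-1=\frac p{2-p},$$
so $\E V\ge1/(2-p)\ge1$ for large $n$. The summands of $V$ are independent and lie in $[0,1]$, so $\E V^2\le(\E V)^2+\E V\le2(\E V)^2$. By H\"older's inequality,
$$\E V^{1/2}\ge(\E V)^{3/2}(\E V^2)^{-1/2}\gtrsim(2-p)^{-1/2}.$$
By \eqref{weights}, the left side of \eqref{square} is therefore $\gtrsim\delta^{1/q}(2-p)^{-1/2}\|w\|_p$. This proves \eqref{key-lin}.
\end{proof}

\section{Sums of Rudin--Shapiro operators}

In this section $G$ is a locally compact group, with left Haar measure, containing an infinite abelian subgroup $H$. Every infinite compact group has such a subgroup, by a theorem of Zelmanov \cite{zelmanov}. The isometries $L_af(x)=f(a^{-1}x)$ commute with right translations.

Choose a sequence in $H$ whose finite subsets have distinct products; each new term need only avoid finitely many values. Divide the sequence into blocks $B_0,B_1,\dots$, where $B_j$ has $j+2$ terms. For $B_j=\{y_0,\dots,y_{j+1}\}$, run the Rudin--Shapiro recursion
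$$P_0=Q_0=L_{y_0},\qquad P_i=P_{i-1}+L_{y_i}Q_{i-1},\qquad Q_i=P_{i-1}-L_{y_i}Q_{i-1}.$$
Then $P_{j+1}=\sum_{a\in A_j}\pm L_a$, where $A_j$ consists of the $m_j=2^{j+1}$ products of those subsets of $B_j$ which contain $y_0$. Define
$$S_j=m_j^{-1}P_{j+1},\qquad M_jf=m_j^{-1}\max_{a\in A_j}|L_af| .$$
The parallelogram law gives $\|P_if\|_2^2+\|Q_if\|_2^2=2^{i+1}\|f\|_2^2$, so $\|S_j\|_{2\to2}\le2^{-j/2}$. Since $\|S_j\|_{1\to1}\le1$, interpolation gives
\begin{equation}\label{rs}
\|S_j\|_{p\to p}\le2^{-j/p'},\qquad1\le p\le2 .
\end{equation}
The next lemma shows that little is lost in summing these bounds.

\begin{lemma}\label{add}
Let $1<p\le2$ and $c_0,\dots,c_n\ge0$. There are unimodular $\omega_0,\dots,\omega_n$ such that each of the operators $\sum_j\omega_jc_jS_j$ and $\sum_jc_jM_j$ has norm on $L^p$ at least
$$\kappa_p\sum_jc_j2^{-j/p'},\qquad\text{where }\kappa_p=p^{-1/p}(2p')^{-1/p'}.$$
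\end{lemma}

Note that $\kappa_p>1/3$, and that $\kappa_p\to1$ as $p\to1$.

\begin{proof}
Take a compact neighbourhood $U$ of the identity whose left translates by the products of the subsets of $B_0\cup\dots\cup B_n$ are disjoint. For $J\subset\{0,\dots,n\}$ let
$$e_J=|U|^{-1/p}\Bigl(\prod_{j\in J}m_j^{1/p'}S_j\Bigr)\chi_U .$$
These are real unit vectors in $L^p$, supported on the disjoint sets $(\prod_{j\in J}A_j)U$. Since $H$ is abelian,
\begin{equation}\label{raise}
S_je_J=m_j^{-1/p'}e_{J\cup\{j\}},\qquad M_je_J=m_j^{-1/p'}|e_{J\cup\{j\}}|\qquad(j\notin J).
\end{equation}
Let $\pi_J=(1/p')^{|J|}(1/p)^{n+1-|J|}$, so that $\sum_J\pi_J=1$, and write $\omega^J=\prod_{j\in J}\omega_j$. The functions
$$f=\sum_J\omega^J\pi_J^{1/p}e_J,\qquad g=\sum_J\overline{\omega^J}\,\pi_J^{1/p'}|e_J|^{p-1}\operatorname{sgn}e_J$$
have norm one in $L^p$ and $L^{p'}$ respectively.

Expand $\int(\sum_j\omega_jc_jS_jf)g$, and average over independent $\omega_j$ uniformly distributed on the unit circle. The monomial $\omega_j\omega^J\overline{\omega^{J'}}$ has mean zero unless $j\notin J$ and $J'=J\cup\{j\}$. By \eqref{raise}, the average is
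$$\sum_jc_jm_j^{-1/p'}\sum_{J\not\ni j}\pi_J^{1/p}\pi_{J\cup\{j\}}^{1/p'}=p^{-1/p}(p')^{-1/p'}\sum_jc_jm_j^{-1/p'}.$$
This is the stated lower bound, so some choice of the $\omega_j$ achieves it.

For the second operator, use $M_jf\ge\pi_J^{1/p}M_je_J$ on the support of $e_{J\cup\{j\}}$, for each $J\not\ni j$. It follows that $\int(\sum_jc_jM_jf)|g|$ is at least the same sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
For $c\in\ell^q$ let $T_c=\sum_jc_j2^{j/q'}S_j$. By \eqref{rs} the series converges in operator norm on $L^2$. The $J$-method description of $L^q=(L^1,L^2)_{2/q',q}$ (see \cite[Chapters 3 and 5]{bl}) gives
$$\Bigl\|\sum_jg_j\Bigr\|_q\lesssim\Bigl(\sum_j\bigl(t_j^{-1/q'}\max(\|g_j\|_1,t_j^{1/2}\|g_j\|_2)\bigr)^q\Bigr)^{1/q}$$
for $t_j=2^jt_0$, uniformly in $t_0>0$. If $|f|\le\chi_E$, take $t_0=|E|$ and $g_j=c_j2^{j/q'}S_jf$. By \eqref{rs} the maximum is at most $|c_j|2^{j/q'}|E|$. Therefore
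$$\|T_cf\|_q\lesssim\|c\|_{\ell^q}|E|^{1/q}.$$

If every $T_c$ were bounded on $L^q$, the closed graph theorem would give $\|T_c\|_{q\to q}=O(\|c\|_{\ell^q})$. But Lemma \ref{add} supplies, for each $n$, a sequence $c$ with $\|c\|_{\ell^q}=(n+1)^{1/q}$ and $\|T_c\|_{q\to q}\ge\kappa_q(n+1)$. So some $T=T_c$ is unbounded on $L^q$.

By duality $T^*$ is unbounded on $L^{q'}$, while $\int_E|T^*g|\lesssim|E|^{1/q}\|g\|_{q'}$ for all $E$. Taking $E=\{|T^*g|>\lambda\}$ gives the weak type bound.
\end{proof}

\section{Conclusion of the argument}

We now prove Theorems \ref{main} and \ref{linear}, starting with the upper bounds. For these we may assume $\|h\|_Y<\infty$. If a simple function $F$ satisfies \eqref{ball}, then $\int_0^t(F^*)^q\le t^\delta=\int_0^th^q$ for all $t\le1$. Indeed, the left side is piecewise linear, the inequality holds at its corners, and the right side is concave.

When $q=1$, (A) gives $\|F\|_Y\le\|h\|_Y$. Lemma \ref{key} then shows that $\Lambda_Y(p)\le B_{p,1}\|h\|_Y$. Since $h(t)=\frac{p-1}pt^{-1/p}$, this proves the upper bound in Theorem \ref{main}, and with it the upper bound in \eqref{asymp}.

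In the setting of Theorem \ref{linear}, (B) gives $\|T\|_{2\to q}\lesssim\|1\|_Y$ and (C) gives $\|F\|_Y\lesssim\|h\|_Y$. Apply Lemma \ref{key} to $T/(C\|h\|_Y)$, using its first conclusion for $p\le(q+2)/2$ and \eqref{key-lin} for larger $p$. This proves \eqref{formula}.

For the lower bounds, let $X=G$ be an infinite compact group. We need two more lemmas. The first chooses the coefficients to be used in Lemma \ref{add}. Below, $(f_i)$ denotes a finite family of simple functions on $(0,1)$.

\begin{lemma}\label{separate}
Let $N_0,\dots,N_n$ be non-negative, positively homogeneous functionals on the simple functions, with $N_j(1)>0$. Suppose that $\sum_i\|f_i\|_Y\ge A$ whenever
\begin{equation}\label{cover}
\sum_iN_j(f_i)\ge2^{-j\theta}\qquad(0\le j\le n).
\end{equation}
Then there are $c_j\ge0$ such that $\sum_jc_j2^{-j\theta}\ge A$ and $\sum_jc_jN_j(f)\le\|f\|_Y$ for all simple $f$.
\end{lemma}

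\begin{proof}
For $b\in\mathbf R^{n+1}$ let $R(b)$ be the infimum of $\sum_i\|f_i\|_Y$ over the families with $\sum_iN_j(f_i)\ge b_j$ for all $j$. This is a finite sublinear functional. By the Hahn--Banach theorem there is a vector $c$ with $c\cdot b\le R(b)$ for all $b$, with equality at $b=(2^{-j\theta})_j$. Since $R$ vanishes on vectors with non-positive entries, each $c_j$ is non-negative. The last assertion follows on taking $b=(N_j(f))_j$.
\end{proof}

The second lemma verifies the hypothesis of the first. Let $K(s,f)$ be the $K$-functional of $(L^q,L^2)$. For a finite set $J$ of non-negative integers, let $h_J$ be the restriction of $h$ to $\bigcup_{j\in J}(2^{-j-1},2^{-j}]$. Write $h_n=h_{\{0,\dots,n\}}$. By the Fatou property $\|h_n\|_Y$ increases to $\|h\|_Y$, which may be infinite.

\begin{lemma}\label{compare}
{\rm(a)} Let $q=1$. If $\sum_i\int_0^{2^{-j}}f_i^*\ge2^{-j\theta}$ for all $j\in J$, then
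$$\|h_J\|_Y\le(1+2\theta)\sum_i\|f_i\|_Y .$$
{\rm(b)} Let $Y$ be as in Theorem \ref{linear}. If $\sum_iK(2^{-j\sigma},f_i)\ge2^{-j\theta}$ for all $j\in J$, then
$$\|h_J\|_Y\lesssim(2-p)^{-1/2}\sum_i\|f_i\|_Y .$$
\end{lemma}

\begin{proof}
Given $\tau>0$, write $h_J=h_-+h_+$, where $h_-$ comes from the indices with $2^{-j}\le\tau$ and $h_+$ from the others. Let $k$ be the least index of the first kind and $l$ the greatest of the second. If one kind does not occur, omit the corresponding terms below.

Let $\Phi(\tau)$ denote $\sum_i\int_0^\tau f_i^*$ in case (a), and $\sum_iK(\tau^\sigma,f_i)$ in case (b). As $\Phi$ is non-decreasing, $\|h_-\|_q\le2^{-k\theta}\le\Phi(\tau)$.

In case (a), concavity of $\Phi$ gives
$$\tau\|h_+\|_\infty\le2\theta\,\tau2^l\,2^{-l\theta}\le2\theta\,\Phi(\tau).$$
Thus $\int_0^\tau h_J^*\le(1+2\theta)\int_0^\tau\sum_if_i^*$ for all $\tau$, and we apply (A).

In case (b), concavity of $K(\cdot,f_i)$ gives
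$$\tau^\sigma\|h_+\|_2\lesssim(2-p)^{-1/2}(\tau2^l)^\sigma2^{-l\theta}\le(2-p)^{-1/2}\Phi(\tau).$$
Thus $K(s,h_J)\lesssim(2-p)^{-1/2}\sum_iK(s,f_i)$ for all $s>0$, and we apply (D).
\end{proof}

To finish the proof of Theorem \ref{main}, take $q=1$, so that $\theta=1/p'$, and let $N_j(f)=\int_0^{2^{-j}}f^*$. Integrating the inequality
$$\max_{a\in A_j}|L_af|\le\lambda+\sum_{a\in A_j}(|L_af|-\lambda)_+$$
with $\lambda=f^*(1/m_j)$ shows that $\|M_jf\|_1\le\int_0^{1/m_j}f^*\le N_j(f)$. By Lemma \ref{compare}(a) we may use Lemma \ref{separate} with $A=\|h_n\|_Y/(1+2\theta)$. The invariant sublinear operator $T=\sum_jc_jM_j$ then satisfies $\|Tf\|_1\le\|f\|_Y$, and Lemma \ref{add} gives $\|T\|_{p\to p}\ge\kappa_pA$. Letting $n\to\infty$, we obtain
$$\Lambda_Y(p)\ge\frac{\kappa_p}{1+2\theta}\|h\|_Y .$$
This proves Theorem \ref{main}.

To reverse \eqref{formula}, take $N_j(f)=K(2^{-j\sigma},f)$. By \eqref{rs}, the operator $2^{j/q'}S_j$ has norm at most $1$ on $L^q$ and at most $2^{-j\sigma}$ on $L^2$. Hence $\|2^{j/q'}S_jf\|_q\le N_j(f)$. Lemmas \ref{compare}(b), \ref{separate} and \ref{add} now produce an operator $T=\sum_j\omega_jc_j2^{j/q'}S_j$ with
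$$\|Tf\|_q\le\|f\|_Y,\qquad\|T\|_{p\to p}\ge\kappa_p\sum_jc_j2^{-j\theta}\gtrsim(2-p)^{1/2}\|h_n\|_Y .$$
Letting $n\to\infty$ accounts for the second term in \eqref{formula}. The operator $f\mapsto\|1\|_Y\int f$, which is admissible by (A), accounts for the first.

It remains to prove the lower bound in \eqref{asymp}. Let $q=1$ and $p\le3/2$. Fix an integer $m\ge2$, put $\gamma=2^{-m}$, and take $N_j(f)=K(\gamma^22^{-j/2},f)$. Then $\|S_{j+4m}f\|_1\le N_j(f)$.

Suppose that \eqref{cover} holds. Let $J'$ be the set of $j\le n$ for which
$$\sum_iK(2^{-j/2},f_i)\ge\gamma^{-1}2^{-j\theta},$$
and let $J$ be the set of remaining indices. For $j\in J$, (E) and \eqref{cover} give
$$\sum_i\int_0^{2^{-j}}f_i^*\ge(1-2\gamma)2^{-j\theta}.$$
Apply part (a) of Lemma \ref{compare} to $J$ and part (b) to $J'$. We obtain
$$\|h_n\|_Y\le\beta\sum_i\|f_i\|_Y,\qquad\beta=\frac{1+2\theta}{1-2\gamma}+C\gamma,$$
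where $C$ depends only on $D$. So Lemma \ref{separate} applies with $A=\|h_n\|_Y/\beta$. Using Lemma \ref{add} for $T=\sum_j\omega_jc_jS_{j+4m}$ and letting $n\to\infty$, we find
$$\Lambda^{\lin}_{Y,1}(p)\ge\kappa_p2^{-4m\theta}\beta^{-1}\|h\|_Y .$$
Let $p\to1$ and then $m\to\infty$. This completes the proof of Theorem \ref{linear}. \qed

\section{Tempered growth}

We now prove Theorem \ref{tempered}. Assume (ii). Given $q<p<2$, define $s$ by $\theta(s)=\theta/2$. Then $\|t^{-1/p}\|_s=(s\theta/2)^{-1/s}\lesssim\theta^{-1/q}$. Applying \eqref{formula} with $Y=L^s$ and $D=1$ gives
$$\|T\|_{p\to p}\lesssim\|T\|_{s\to q}=O(\phi(\theta/2))=O(\phi(\theta)).$$
The case $p=2$ follows by a limit. This proves (i).

Conversely, assume (i). Define $Y$ by
$$\|f\|_Y=\sup\Bigl\{\int_0^1|fk|:\ \|k\|_{s'}\le\phi(\theta(s))\text{ for all } q<s\le2\Bigr\}.$$
Then $\phi(\sigma)\|f\|_q\le\|f\|_Y\le\phi(\theta(s))\|f\|_s$ for each $s$. If an operator is a contraction on $L^q$ and $L^2$, its adjoint is a contraction on every $L^{s'}$. Hence $Y$ is an interpolation space with $D=1$.

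The invariant linear operators with $\sup_p\|T\|_{p\to q}/\phi(\theta)<\infty$ form a Banach space. By (i), $\sup_p\|T\|_{p\to p}/\phi(\theta)$ is a finite seminorm on it. This seminorm is lower semicontinuous, and therefore bounded. It follows that $\Lambda^{\lin}_{Y,q}(p)=O(\phi(\theta))$. By the lower bound in Theorem \ref{linear},
\begin{equation}\label{test}
\|h\|_Y=O(\phi(\theta))\qquad(0<\theta\le\sigma/2).
\end{equation}

Let $\psi=\log\phi$, and let $-u$ be its right derivative. Then $u$ is non-negative and non-increasing. We claim that if $N\ge2$ is large enough, then
\begin{equation}\label{slope}
u((1-1/N)\theta)\le u(\theta)+N/\theta\qquad(0<\theta\le\sigma/2).
\end{equation}
Iterating \eqref{slope} and summing a geometric series gives $u(\theta)=O(1/\theta)$. Then $\psi(\theta/2)-\psi(\theta)\le\frac\theta2u(\theta/2)=O(1)$, which is (ii).

Suppose that \eqref{slope} fails at some $\theta=\theta(p)$. Put $\theta_1=(1-1/N)\theta$ and $I=[u(\theta),u(\theta)+N/\theta]$. Then
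\begin{equation}\label{flat}
\psi(\alpha)-\psi(\theta)+v(\alpha-\theta)\ge-1\qquad(v\in I,\ 0<\alpha\le\sigma).
\end{equation}
Indeed, for $\alpha\ge\theta_1$, convexity bounds the left side below by $(v-u(\theta))(\alpha-\theta)\ge-1$. For $\alpha\le\theta_1$ the left side is non-increasing in $\alpha$, because $v\le u(\theta_1)$.

Let $k(t)=t^{-1/p'}$ when $\log(1/t)\in I$, and $k(t)=0$ otherwise. For $q<s\le2$ and $\alpha=\theta(s)$ we have $1/s'=1/q'+\alpha\le1/2$ and
$$\|k\|_{s'}^{s'}=\int_Ie^{s'(\theta-\alpha)v}\,dv .$$
By \eqref{flat} the integrand is at most $(e\phi(\alpha)/\phi(\theta))^{s'}$. If $\alpha\le2\theta$, we use $|I|^{1/s'}\lesssim N^{1/2}\theta^{-1/q'}$. If $\alpha>2\theta$, the integrand decays exponentially at rate at least $\alpha$, and we use $\alpha^{-1/s'}\lesssim\theta^{-1/q'}$ instead. In both cases
$$\|k\|_{s'}\lesssim N^{1/2}\theta^{-1/q'}\,\phi(\alpha)/\phi(\theta).$$
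On the other hand, $\int hk=\delta^{1/q}|I|\ge N\theta^{-1/q'}$. Hence $\|h\|_Y\gtrsim N^{1/2}\phi(\theta)$, which contradicts \eqref{test} for large $N$. \qed

\section{Appendix: rearrangements and $K$-functionals}

The first fact holds for every $Y$; see \cite[Chapter 2, Section 4]{bs}.

\medskip\noindent
(A) \emph{If $\int_0^tf^*\le\int_0^tg^*$ for all $t$, then $\|f\|_Y\le\|g\|_Y$.}
\medskip

We call $Y$ an interpolation space between $L^q$ and $L^2$ with constant $D$ if $L^2\subset Y\subset L^q$, and every linear operator which is a contraction on both $L^q$ and $L^2$ has norm at most $D$ on $Y$. We assume this in (B)--(D).

\medskip\noindent
(B) \emph{We have $\|f\|_Y\le D\|1\|_Y\|f\|_2$.}
\medskip

This follows by considering the operator $g\mapsto(\int g)f^*$.

\medskip\noindent
(C) \emph{If $\int_0^t(f^*)^q\le\int_0^t(g^*)^q$ for all $t$, then $\|f\|_Y\lesssim\|g\|_Y$.}
\medskip

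Lorentz and Shimogaki \cite{ls} proved this for interpolation spaces between $L^q$ and $L^\infty$, and $Y$ is such a space by the Riesz--Thorin theorem.

Recall that $K(s,f)=\inf\{\|f_0\|_q+s\|f_1\|_2:f=f_0+f_1\}$. This is concave and non-decreasing in $s$. For simple $f$ on any probability space it equals $K(s,f^*)$, as one sees by averaging $f_0$ and $f_1$ over the level sets of $f$.

\medskip\noindent
(D) \emph{If $K(s,f)\le\sum_iK(s,f_i)$ for all $s>0$, then $\|f\|_Y\lesssim\sum_i\|f_i\|_Y$.}
\medskip

By the $K$-divisibility theorem of Brudnyi and Krugljak \cite{bk}, we can write $f=\sum_ig_i$ with $K(s,g_i)\lesssim K(s,f_i)$ for all $s$. By Sparr's theorem \cite{sparr}, such an inequality implies that $g_i$ is the image of $f_i$ under a linear operator of norm $O(1)$ on $L^q$ and $L^2$. This gives (D).

\medskip\noindent
(E) \emph{If $q=1$, $0<\tau\le1$ and $\varepsilon>0$, then for simple $f$}
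$$K(\varepsilon\sqrt\tau,f)\le\int_0^\tau f^*+2\varepsilon K(\sqrt\tau,f).$$

To see this, let $f^*=f_0+f_1$ be any decomposition, and put $A=\|f_0\|_1+\sqrt\tau\|f_1\|_2$. Then $\int_0^\tau f^*\le A$, so $f^*\le A/\tau$ on $(\tau,1)$. Hence
$$f^*\chi_{(\tau,1)}\le\min(|f_0|,A/\tau)+|f_1|,$$
and the right side has $L^2$ norm at most $2A/\sqrt\tau$. Splitting $f^*$ at $\tau$ and taking the infimum over decompositions proves (E).

\end{document}
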